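\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{open}{Open Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{reminder}[1]{\medskip\noindent{\bf Reminder of #1.} \em}{\smallskip}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\est}{\operatorname{est}}
\newcommand{\Cand}{\operatorname{Cand}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\IP}{\mathsf{IP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
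\newcommand{\ENP}{\mathsf{E}^{\NP}}

\title{Superlogarithmic Lower Bounds for $\IP$ Communication Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The proof of $\IP=\PSPACE$ gives every function in $\NL$ an interactive communication protocol with $\polylog(n)$ bits. Chen, Goldwasser, Lyu, Rothblum and Rubinstein built exact-to-approximate reductions in $\mathsf{P}$ on this fact, and asked whether $O(\log n)$ bits suffice.

We show that a public-coin interactive proof with $b$ bits in total, constant error, and \emph{any number of rounds} can be simulated by a probabilistic polynomial of degree $2^{o(b)}$. This has three consequences.
\begin{itemize}
\item Rigid matrices require $\log n\cdot(\log\log n)^{1/3-o(1)}$ bits of $\IP$ communication. The bound holds unconditionally for a function in $\ENP$. To our knowledge, it is the first superlogarithmic bound for that class with no restriction on rounds.
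\item The question of Chen et al.\ has a negative answer for protocols that arithmetize in a fixed characteristic, even for Majority. It has a negative answer for all public-coin protocols if $\NL$ contains a rigid family of matrices.
\item Among $N$ tensors of size $\polylog(N)$, the maximum and minimum Tropical Similarity can be approximated to any constant additive error in time $N^2/2^{(\log N)^{1-o(1)}}$.
\end{itemize}
The proof approximates the optimal prover in stages. It combines a maximum-entropy learner with a random walk that measures how far the learner falls behind.
\end{abstract}

\section{Introduction}

In an $\IP$ communication protocol, Alice holds $x\in\{0,1\}^n$ and Bob holds $y\in\{0,1\}^n$. An untrusted Merlin, who sees both strings, tries to convince them that $f(x,y)=1$. The cost is the total number of bits sent and public coins tossed. Aaronson and Wigderson~\cite{AW09} showed that the techniques behind $\IP=\PSPACE$~\cite{LFKN92,Sha92} work in this model. Sum-check solves Inner Product with $O(\log n\log\log n)$ bits, and all of $\NL$ has protocols with $\polylog(n)$ bits.

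Chen, Goldwasser, Lyu, Rothblum and Rubinstein~\cite{CGLRR19}, building on Abboud and Rubinstein~\cite{AR18}, turned these protocols into reductions from exact to approximate closest pair problems. A protocol of cost $b$ yields gadgets of size $2^b$, so their reductions increase the dimension quasi-polynomially. Their Open Question~3 asks whether all of $\NL$ has protocols of complexity $O(\log n)$, which would make the increase polynomial.

They also point out why a negative answer looks difficult: there are almost no lower bound techniques for this model. A protocol of cost $b$ gives a deterministic protocol of cost $2^b+1$, which yields bounds of $\Omega(\log n)$. Protocols with few rounds can be attacked through matrix rigidity~\cite{Raz89,Wun12}. But a protocol of cost $O(\log n)$ may have $\Theta(\log n)$ rounds, as many as there are levels in a general $\NC^1$ formula.

We show that the gap between completeness and soundness limits such protocols, however many rounds they use.

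\subsection{Short Interactive Proofs Have Low Degree}

A \emph{game} of depth $b$ is a complete binary tree of that depth in which each internal node takes either the maximum or the average of its two children. For leaf labels $z\in\{0,1\}^{2^b}$, let $\val(z)$ be the value at the root. This is the acceptance probability of a public-coin interactive proof under the best prover. Throughout, let
\[
\lambda(b)=\left(\frac{\log b}{\log\log b}\right)^{1/3}.
\]

\begin{theorem}[Main Theorem]\label{thm:main}
Fix a prime $p$ and $\eps\in(0,1)$. For every game of depth $b$ there is a function $\widetilde V$ with $\val(z)-\eps\le\widetilde V(z)\le\val(z)$ for all $z$, such that for every $\theta$ the Boolean function $[\widetilde V(z)\ge\theta]$ has a probabilistic polynomial over $\F_p$ of degree at most
\[
d=2^{O(b/\lambda(b))}.
\]
The polynomial can be sampled, as a sum of monomials, in time $2^{d}$.
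\end{theorem}

Both the approximation and the form of the game are needed. Every formula of depth $O(\log n)$ is a min-max tree, and it can be evaluated by testing whether a game has value exactly $1$. Such formulas compute Majority, whose probabilistic degree is $\Omega(\sqrt n)$.

\subsection{Techniques: Learning the Prover with Little Delay}

Evaluating a game level by level can double the degree at each level. We instead cut the tree into $m=b/w$ layers of \emph{windows} of depth $w$. At each window boundary $v$ we compute increasing lower estimates $f_1(v)\le\dots\le f_L(v)$ of its value, one for each of $L$ \emph{stages}.

\paragraph*{Old and New Information.} The stage-$k$ estimate at the top of a window may depend \emph{arbitrarily} on the estimates of earlier stages at its bottom. It depends on the stage-$k$ estimates there only through a small constant-depth circuit. The degree then grows by a factor $\polylog(b)$ per window and $2^{O(w)}$ per stage. With $m+1$ stages the value could simply be passed up one window at a time. The task is to succeed with $L=o(m)$.

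\paragraph*{Few Candidate Strategies.} A small circuit cannot try every strategy of a window. We show that the old estimates define a short list of strategies, one of which predicts the optimal strategy well. The prediction is a maximum-entropy distribution. A significant error in it lowers the entropy, so the significant errors have a bounded total over \emph{all} stages.

\paragraph*{Bounding the Delay.} An error postpones some fraction of the value by one stage. We track this by a walker who follows a random play down the tree and drops one stage at each postponement. Each error acts only with probability less than one. The errors are also spread over many stages, so some stage escapes all of them and stops the walker. Making this idea robust to the many insignificant errors is the subject of Section~\ref{sec:walk}.

\subsection{Lower Bounds for $\IP$ Communication}

Call a family of Boolean $N\times N$ matrices, for infinitely many $N$, \emph{rigid} if there are a prime $p$ and constants $\alpha,\delta>0$ such that at least $\delta N^2$ entries must be changed to bring the rank over $\F_p$ down to $2^{n^{\alpha}}$. Here $n=\lceil\log N\rceil$ is the length of each player's input. Let
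\[
B(n)=\log n\cdot\left(\frac{\log\log n}{\log\log\log n}\right)^{1/3}.
\]

\begin{theorem}\label{thm:rigid}
Every rigid family has $\IP$ communication complexity $\Omega(B(n))$.
\end{theorem}

The matrices of Alman and Chen~\cite{AC19} make this unconditional. Their entries are computable in $\ENP$.

\begin{cor}\label{cor:enp}
There is a $\mathsf{P}^{\NP}$ machine which, for infinitely many $N$, maps $1^N$ to an $N\times N$ matrix of $\IP$ communication complexity $\Omega(B(n))$.
\end{cor}

For protocols based on arithmetization we need no rigidity. Call a protocol \emph{low-degree over $\F_p$} if, for each transcript, the predicate ``this transcript is consistent with the inputs and accepting'' has degree at most $n^{1/4}$ in the input bits. This covers every protocol in which the players use their inputs only through $n^{o(1)}$ linear forms over $\F_p$ chosen by the transcript. The protocol of \cite[Theorem~5.5]{CGLRR19} is of this kind, with $p=2$.

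\begin{theorem}\label{thm:maj}
For every fixed prime $p$, an $\IP$ communication protocol for Majority that is low-degree over $\F_p$ has cost $\Omega(B(n))$.
\end{theorem}

Majority is in $\NC^1$, so two competing provers can settle it with $O(\log n)$ bits and one query to the input. Theorem~\ref{thm:maj} thus says that arithmetization in a fixed characteristic cannot replace alternation by interaction at a constant-factor cost.

\begin{cor}\label{cor:question}
If every function in $\NL$ has an $\IP$ communication protocol of cost $O(\log n)$, then $\NL$ contains no rigid family, and $\ENP\not\subseteq\NL/\mathrm{poly}$.
\end{cor}

A natural candidate for a rigid family is Inner Product modulo $2$, viewed over $\F_3$. The low-rank approximations of~\cite{AW17} have rank $2^{\widetilde O(\sqrt n)}$ at constant error. If this family is rigid, the $\log\log n$ factor in its sum-check protocol cannot be reduced below $(\log\log n)^{1/3-o(1)}$.

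\subsection{A Faster Algorithm for Approximate Tropical Similarity}

The Tropical Similarity of $u,v\in\{0,1\}^{D}$, where $D=2^b$, is $s(u,v)=\val(u\wedge v)$ for the game whose levels alternate between average and maximum. Given two sets of $N$ tensors, \textsf{Max-TropSim} and \textsf{Min-TropSim} ask for the largest and the smallest similarity of a pair. The reductions to approximation problems in~\cite{CGLRR19} pass through these two problems.

\begin{theorem}\label{thm:alg}
For every constant $\eps>0$, \textsf{Max-TropSim} and \textsf{Min-TropSim} can be approximated within additive error $\eps$ in randomized time $N^{2-1/D^{o(1)}}\cdot\poly(D,\log N)$. For $D=\polylog(N)$, the time is $N^2/2^{(\log N)^{1-o(1)}}$.
\end{theorem}

The same running time for \emph{exact} \textsf{Min-TropSim} would solve satisfiability of polynomial-size formulas in time $2^{n-n^{1-o(1)}}$. This follows by applying \cite[Theorem~5.1]{CGLRR19} to branching programs of width five.

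\subsection{Discussion and Open Problems}

Our answer to the question of~\cite{CGLRR19} is not fully unconditional. For a function in $\NL$ we need either rigidity or the low-degree restriction. Removing both would in particular give a superlogarithmic Arthur--Merlin communication lower bound for an explicit function (see~\cite{GPW18}). As in~\cite{CGLRR19}, coins are public and count toward the cost. We do not treat private coins. There are also two quantitative gaps.

\begin{open}
Can the exponent $1/3$ in $\lambda$ be raised to $1$, to nearly match sum-check?
\end{open}

\begin{open}
Does some function in $\NC^1$ need $(\log n)^{1+\Omega(1)}$ bits, even for low-degree protocols?
\end{open}

\subsection{Related Works}

\paragraph*{Rigidity and Communication.} Razborov~\cite{Raz89} showed that rigid matrices lie outside the communication polynomial hierarchy; see also~\cite{Wun12}. Alman and Chen~\cite{AC19} used this to prove unconditional lower bounds. That argument is the closest precursor of Theorem~\ref{thm:rigid}. It multiplies the degree at every alternation, and gives nothing for $C\log n$ rounds when $C$ is a large constant.

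\paragraph*{Short Proofs.} Goldreich, Vadhan and Wigderson~\cite{GVW02} proved limitations of interactive proofs with few prover bits. Kearns, Mansour and Ng~\cite{KMN02} estimate game values by recursive sampling. The overhead in both works is at least exponential in the number of rounds. Williams and Xi~\cite{WX26} recently gave fast Merlin--Arthur protocols for small-space computation, with proofs of length polynomial in the running time.

\paragraph*{Borrowed Ideas.} Maximum-entropy projection and its Pythagorean inequality are classical~\cite{Csi75}. Updating only after significant errors is standard in mistake-bounded learning; see, e.g.,~\cite{HR10}. The idea of listing a learner's states by guessing when it errs is due to Ben-David, P\'al and Shalev-Shwartz~\cite{BPS09}. Section~\ref{sec:alg} follows the polynomial method of~\cite{AWY15}.

\subsection*{Organization of this Paper}
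Section~\ref{sec:prelim} collects definitions and known facts. Sections~\ref{sec:window} and~\ref{sec:walk} prove the two main lemmas, and Section~\ref{sec:main} combines them into Theorem~\ref{thm:main}. The lower bounds are in Section~\ref{sec:lb}, and the algorithm is in Section~\ref{sec:alg}.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the binary logarithm. Entropy $H$ and divergence $\KL$ use natural logarithms. Products and inequalities of vectors are coordinatewise. Circuits have NOT gates and unbounded fan-in AND and OR gates.

\subsection{Protocols and Games}

\begin{definition}[$\IP$ Communication Protocol]
At each step of a protocol, the public transcript so far determines whether the next bit is sent by Alice, sent by Bob, sent by Merlin, or is a fresh fair coin. Alice's bits are functions of $x$ and the transcript, and Bob's are functions of $y$ and the transcript. At the end Alice accepts or rejects. If $f(x,y)=1$, some strategy of Merlin must make her accept with probability at least $2/3$. If $f(x,y)=0$, no strategy may do so with probability above $1/3$. The \emph{cost} is the maximum length of a transcript.
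\end{definition}

\begin{lemma}[\cite{AR18,CGLRR19}]\label{lem:game}
For every protocol of cost $b$ there are a game of depth $b$ and vectors $u(x),v(y)\in\{0,1\}^{2^b}$ such that the maximum acceptance probability on $(x,y)$ is $\val(u(x)\wedge v(y))$.
\end{lemma}
\begin{proof}
Pad all transcripts to length $b$. Coins become average nodes and all other bits become maximum nodes. The vector $u(x)$ indicates the transcripts in which Alice's bits are correct and she accepts. The vector $v(y)$ indicates those in which Bob's bits are correct. At a node of Alice or Bob the incorrect child has value zero, so the maximum is attained by the correct child.
\end{proof}

\subsection{Probabilistic Polynomials}

A \emph{probabilistic polynomial} for a Boolean function $g$, with error $\delta$, is a random polynomial $q$ such that $\Pr[q(z)\ne g(z)]\le\delta$ for every Boolean $z$. The error is $1/3$ unless stated otherwise. Applying the multilinear majority polynomial to independent copies reduces it to $\delta$, and multiplies the degree by $O(\log(1/\delta))$.

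\begin{lemma}[\cite{Raz87,Smo87,Smo93}]\label{lem:rs}
Fix a prime $p$. A circuit of constant depth and size $S$ has a probabilistic polynomial over $\F_p$ of degree $\polylog(S)$, which can be sampled in time $\poly(S)$ as an arithmetic circuit. Every probabilistic polynomial over $\F_p$ for Majority on $n$ bits has degree $\Omega(\sqrt n)$.
\end{lemma}

The next lemma is the circuit form~\cite{FSS84} of Stockmeyer's approximate counting theorem.

\begin{lemma}[\cite{Sto85}]\label{lem:count}
For all $r$ and $\gamma\in(0,1)$ there is a circuit that maps an $r$-bit string of Hamming weight $W$ to an integer in $[(1-\gamma)W,W]$. Its depth is an absolute constant. Its size and construction time are $2^{\poly(\log r,1/\gamma)}$.
\end{lemma}

\subsection{Parameters}

Until the end of Section~\ref{sec:main}, fix $p$ and $\eps$, and let $b$ be sufficiently large. Hidden constants may depend on $p$ and $\eps$. Set
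\[
\gamma=\frac{C}{\lambda(b)},\qquad
w=\left\lceil\frac{\log\log b}{\gamma}\right\rceil,\qquad
m=\left\lceil\frac bw\right\rceil,\qquad
L=\lceil6\gamma m\rceil+1,
\]
\[
M=\left\lceil\frac{4m}{\eps}\right\rceil,\qquad
A=\frac{3w}{\gamma},\qquad
\eta=\frac{\eps\gamma^2}{1000A}.
\]
We have $A/\gamma\le6(\log b)/C^3$ and $m=b^{1-o(1)}$. So we can fix the constant $C=C(\eps)$ such that
\begin{equation}\label{eq:budget}
\frac{16A}{\eps\gamma}\le\frac12\ln m .
\end{equation}
The numbers $w$, $1/\gamma$, $A$ and $1/\eta$ are at most $\polylog(b)$. The numbers $2^w$, $L$ and $M$ are at most $b$.

\section{Few Candidate Strategies for a Window}\label{sec:window}

A \emph{window} is a game of depth $w$, with leaf set $\Omega=\{0,1\}^w$. A \emph{pure strategy} chooses a child at each maximum node. Tossing coins at the average nodes then gives a distribution $\sigma$ on $\Omega$, which we identify with the strategy. Its entries are multiples of $2^{-w}$. Let $\mathcal P$ be the convex hull of the pure strategies. With real leaf labels $F$, the value of the window is $\max_{\mu\in\mathcal P}\ip{\mu}{F}$, and a pure strategy attains it.

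A \emph{chain} is a sequence $0=F_0\le F_1\le\cdots$ of vectors in $\{0,1/M,\dots,1\}^{\Omega}$. We write $\Delta_k=F_k-F_{k-1}$.

The next lemma gives a short list of strategies that is fixed before $F_k$ is seen. For any pure strategy $\sigma$, some member of the list matches $\sigma$ exactly on $F_{k-1}$. Its loss on the increment $\Delta_k$ is measured by a \emph{hazard} $h_k$.

\begin{lemma}\label{lem:cand}
For every window, every $k\in[L]$ and every chain $F_0,\dots,F_{k-1}$, there is a set $\Cand(F_0,\dots,F_{k-1})\subseteq\mathcal P$ of size $2^{\polylog(b)}$ such that the following holds.

For every chain $F_0,\dots,F_L$ and every pure strategy $\sigma$, there are functions $h_k:\Omega\to[0,\infty)$, strategies $\mu_k\in\Cand(F_0,\dots,F_{k-1})$, and a partition of the stages $k\in[L]$ into \emph{heavy} and \emph{light} ones, such that:
\begin{enumerate}
\item $\ip{\mu_k}{F_{k-1}}=\ip{\sigma}{F_{k-1}}$ and $\ip{\mu_k}{\Delta_k}\ge(1-\gamma)^2\ip{\sigma}{e^{-h_k}\Delta_k}$ for all $k$;
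\item $\ip{\sigma}{h_k}\le\eta$ for every light $k$;
\item $\sum_{k\text{ heavy}}\ip{\sigma}{h_k}\le A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first describe a learner that knows $\sigma$. We then list everything it might output.

\paragraph{The Learner.} Partition $\Omega$ into the \emph{buckets of stage $k$}. One bucket is $\{\ell:\Delta_k(\ell)=0\}$. The others are
\[
\{\ell:(1-\gamma)^{i+1}<\Delta_k(\ell)\le(1-\gamma)^i\},\qquad 0\le i\le(\ln M)/\gamma .
\]
The learner keeps a polytope $K$ that contains $\sigma$. Initially $K=\mathcal P$. At stage $k$, let
\begin{align*}
K'&=\{\mu\in K:\ip{\mu}{F_{k-1}}=\ip{\sigma}{F_{k-1}}\},\\
K''&=\{\mu\in K':\mu(U)=\sigma(U)\text{ for every bucket $U$ of stage $k$}\}.
\end{align*}
Both contain $\sigma$. Let $\mu_k$ be the unique distribution of maximum entropy in $K'$.

For $\nu\in K'$, the one-sided derivative of $H$ at $\mu_k$ in the direction $\nu-\mu_k$ is at most zero. This forces the support of $\nu$ to lie in that of $\mu_k$. It also gives $-\sum_\ell\nu(\ell)\ln\mu_k(\ell)\le H(\mu_k)$, that is,
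\begin{equation}\label{eq:pyth}
\KL(\nu\|\mu_k)\le H(\mu_k)-H(\nu)\qquad\text{for all }\nu\in K'.
\end{equation}
For a bucket $U$ with $\sigma(U)>0$ we may therefore define
\[
x_U=\ln\frac{\sigma(U)}{\mu_k(U)},\qquad h_k(\ell)=\max\{0,\;x_U+\ln(1-\gamma)\}\quad\text{for }\ell\in U.
\]
On the other buckets let $h_k=0$. If $\ip{\sigma}{h_k}>\eta$, the stage is heavy, and the learner replaces $K$ by $K''$. Otherwise the stage is light, and $K$ is unchanged. This gives Item~2.

\paragraph{Accuracy.} The equality in Item~1 holds because $\mu_k\in K'$. For every bucket $U$ and $\ell\in U$, we have $\mu_k(U)\ge(1-\gamma)e^{-h_k(\ell)}\sigma(U)$. We also have $\min_U\Delta_k\ge(1-\gamma)\max_U\Delta_k$. Multiplying these inequalities and summing over buckets proves the rest of Item~1.

\paragraph{Total Hazard.} Let $\phi(x)=x-1+e^{-x}$. This function is nonnegative and convex, and $\phi(0)=0$. Hence for $x\ge\gamma$,
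\[
\frac{\phi(x)}{x}\ge\frac{\phi(\gamma)}{\gamma}\ge\frac\gamma2-\frac{\gamma^2}6\ge\frac\gamma3 .
\]
If $h_k$ is positive on $U$, then $x_U>\gamma$ and $h_k\le x_U$ there. So $h_k\le(3/\gamma)\phi(x_U)$ on every bucket with $\sigma(U)>0$.

Let $\nu\in K''$. In the following sums $U$ ranges over the buckets with $\sigma(U)>0$:
\[
\KL(\nu\|\mu_k)\ \ge\ \sum_U\sigma(U)x_U\ \ge\ \sum_U\sigma(U)\phi(x_U)\ \ge\ \frac\gamma3\ip{\sigma}{h_k}.
\]
The first step is the data processing inequality. The second uses $\sum_U\sigma(U)e^{-x_U}=\sum_U\mu_k(U)\le1$. By \eqref{eq:pyth}, a heavy stage lowers $\max_{\mu\in K}H(\mu)$ by at least $(\gamma/3)\ip{\sigma}{h_k}$. This maximum always lies in $[0,w]$, which proves Item~3. In particular, there are at most $A/\eta$ heavy stages.

\paragraph{The List.} Given $F_0,\dots,F_{k-1}$, the buckets of all stages before $k$ are known. So $K'$, and with it $\mu_k$, is determined by the following description:
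\begin{itemize}
\item the set of heavy stages $i<k$;
\item for each such $i$, the number $\ip{\sigma}{F_{i-1}}$ and the numbers $\sigma(U)$ for the buckets of stage $i$;
\item the number $\ip{\sigma}{F_{k-1}}$.
\end{itemize}
These numbers are multiples of $2^{-w}/M$ in $[0,1]$. The description therefore has length
\[
O\big((A/\eta)\cdot(\log M)/\gamma\cdot\log b\big)=\polylog(b).
\]
Let $\Cand(F_0,\dots,F_{k-1})$ contain the maximum-entropy point of the polytope specified by each possible description, whenever that polytope is nonempty. This set depends neither on $\sigma$ nor on $F_k,\dots,F_L$.
\end{proof}

\section{The Delay Process}\label{sec:walk}

This section analyzes an abstract random process. Let $v_0,\dots,v_m$ be a random sequence. Each \emph{cell} $(t,k)\in[m]\times[L]$ has a type, heavy or light, determined by $v_0,\dots,v_{t-1}$. It also has a hazard $h(t,k)\ge0$ determined by $v_0,\dots,v_t$. We assume that, conditioned on any $v_0,\dots,v_{t-1}$,
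\begin{equation}\label{eq:haz}
\E[h(t,k)]\le\eta\ \text{ for each light cell }(t,k),\qquad
\E\Big[\sum_{k:\,(t,k)\text{ heavy}}h(t,k)\Big]\le A .
\end{equation}
Given the sequence, \emph{mark} each cell independently with probability $1-e^{-h(t,k)}$. A mark is called heavy or light according to its cell. Pairs $(t,k)$ with $k\le0$ are never marked. Independently of all this, let $c_1,\dots,c_m$ be independent bits, each equal to $1$ with probability $3\gamma$.

A \emph{walker} starts at stage $k_0=L$ and moves by the rule
\[
k_t=\begin{cases}k_{t-1}-1&\text{if $c_t=1$ or $(t,k_{t-1})$ is marked,}\\ k_{t-1}&\text{otherwise.}\end{cases}
\]
The budget $A$ is large, so any single step can move the walker almost surely. However, the hazards do not depend on the marks, and so they cannot follow the walker.

\begin{lemma}\label{lem:walk}
$\Pr[k_m\le0]\le\eps/2$.
\end{lemma}

\begin{proof}
Let $S_t=c_1+\dots+c_t$. We measure positions in a moving frame. A walker at stage $k$ after step $t$ has \emph{lag}
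\[
(L-k)-S_t-\lfloor\gamma t\rfloor .
\]
The lag of a cell $(t,k)$, and of a mark on it, is the lag of a walker at stage $k$ after step $t-1$. Let $y_t$ be the lag of our walker. Then $y_0=0$ and $y_t\le y_{t-1}+1$. An increase is possible only if the cell $(t,k_{t-1})$, whose lag is $y_{t-1}$, is marked.

\paragraph{Walls.} A \emph{free walker} follows the same rule as our walker, but ignores heavy marks. Launch one free walker from stage $L$ at time $0$. For each heavy mark $(t,k)$, launch another from stage $k-1$ after step $t$.

Let $Y=\lceil\gamma m\rceil$, and call the integers $0,\dots,Y-1$ \emph{walls}. A wall $z$ is \emph{sealed} if no heavy mark has lag $z$. It is \emph{breached} if lag $z+1$ is reached by the initial free walker, or by a free walker launched from a heavy mark of lag less than $z$.

We claim that if a wall $z$ is sealed and not breached, then $y_t\le z$ for all $t$. Suppose instead that $t$ is the first step with $y_t=z+1$. Every cell met by our walker up to step $t$ has lag at most $z$. Since $z$ is sealed, every heavy mark that it met has lag less than $z$. From the last such mark until step $t$, our walker coincides with the free walker launched there. If it met no heavy mark, it coincides with the initial free walker. In both cases $z$ is breached, which proves the claim.

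\paragraph{Few Walls Are Breached.} Fix a free walker, and condition on everything up to its launch. Let $X$ be its maximum lag minus its lag at launch. It can breach $z$ only if its lag at launch is at most $z$. So it breaches at most $X$ walls.

By \eqref{eq:haz}, at each step it meets a light mark with conditional probability at most $\eta$. Let $N_r$ be the number of light marks that it meets in its first $r$ steps. Then $X\le\max_r(N_r-\lfloor\gamma r\rfloor)$. If $X\ge x\ge1$, then for some $i\ge0$ it meets at least $i+x$ light marks within its first $(i+1)/\gamma$ steps. Put $\rho=e\eta/\gamma\le1/2$. The last event has probability at most
\[
\binom{\lfloor(i+1)/\gamma\rfloor}{i+x}\eta^{i+x}\le\rho^{\,i+x}.
\]
Therefore
\[
\E[X]\le\sum_{x\ge1}\sum_{i\ge0}\rho^{\,i+x}=\frac{\rho}{(1-\rho)^2}\le\frac{11\eta}{\gamma}.
\]
The expected number of free walkers is at most $Am+1\le2Am$, again by \eqref{eq:haz}. So the expected number of breached walls is at most $22Am\eta/\gamma$. By Markov's inequality, more than $Y/4$ walls are breached with probability at most $88A\eta/\gamma^2\le\eps/8$.

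\paragraph{Many Walls Have Small Hazard.} Let $T_z$ be the total hazard of the heavy cells of lag $z$. Then $\E[\sum_zT_z]\le Am$. Except with probability $\eps/8$, this sum is at most $8Am/\eps$. In that case at most $Y/2$ walls have $T_z>16A/(\eps\gamma)$.

Call a wall \emph{eligible} if it is not breached and $T_z\le\frac12\ln m$. By \eqref{eq:budget}, at least $Y/4$ walls are eligible, except with probability $\eps/4$.

\paragraph{Some Eligible Wall Is Sealed.} Condition on the whole sequence $v_0,\dots,v_m$, on all bits $c_t$, and on all light marks. This fixes the type, hazard and lag of every cell. The heavy marks remain independent. Reveal them in increasing order of lag.

Whether $z$ is eligible depends only on heavy marks of lag less than $z$, so it is known before those of lag $z$ are revealed. An eligible wall is then sealed with conditional probability $e^{-T_z}\ge m^{-1/2}$. The probability that at least $Y/4$ walls are eligible and none of them is sealed is thus at most
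\[
(1-m^{-1/2})^{Y/4}=o(1),
\]
because $Y=m^{1-o(1)}$.

\paragraph{Conclusion.} By Chebyshev's inequality, $S_m\le4\gamma m$ with probability $1-o(1)$. So, with probability at least $1-\eps/4-o(1)\ge1-\eps/2$, both $S_m\le4\gamma m$ and $y_m\le Y-1<\gamma m$ hold. Then
\[
L-k_m=y_m+S_m+\lfloor\gamma m\rfloor<6\gamma m,
\]
and hence $k_m\ge1$.
\end{proof}

\section{From Games to Probabilistic Polynomials}\label{sec:main}

Pad the game to depth $mw$ by adding levels below the leaves and copying their labels. A \emph{boundary node} is a node whose depth is a multiple of $w$. Each non-leaf boundary node $v$ is the root of a window, whose leaves are the boundary nodes $v\ell$ for $\ell\in\Omega$. Let $V(v)$ denote the true value of $v$ on the labels $z$.

\subsection{The Estimates}

We define $f_k(v)\in\{0,1/M,\dots,1\}$ for boundary nodes $v$ and integers $k\le L$, from the leaves upward. Let $f_k(v)=0$ for $k\le0$. At a leaf, let $f_k(v)=z_v$ for $k\ge1$.

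For a non-leaf $v$, let $F_i=(f_i(v\ell))_{\ell\in\Omega}$. By induction these vectors form a chain. Fix $k\ge1$ and put $Q=2^{w+1}M$. For each $\mu\in\Cand(F_0,\dots,F_{k-1})$, fix a nonnegative vector $\widetilde\mu$ of multiples of $1/Q$ with $\mu-2/Q\le\widetilde\mu\le\mu$. This choice does not depend on $F_k$.

The integer $QM\ip{\widetilde\mu}{\Delta_k}$ is the number of triples $(\ell,i,j)\in\Omega\times[Q]\times[M]$ that satisfy
\begin{equation}\label{eq:triples}
i\le Q\widetilde\mu(\ell)\quad\text{and}\quad j\le M\Delta_k(\ell).
\end{equation}
Apply the circuit of Lemma~\ref{lem:count} to the indicator string of these triples, and divide by $QM$. The result $\est_\mu$ satisfies
\begin{equation}\label{eq:est}
(1-\gamma)\ip{\mu}{\Delta_k}-1/M\ \le\ \est_\mu\ \le\ \ip{\mu}{\Delta_k}.
\end{equation}
Writing $\lfloor\cdot\rfloor_M$ for rounding down to a multiple of $1/M$, define
\[
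f_k(v)=\max\Big\{f_{k-1}(v),\ \max_{\mu\in\Cand(F_0,\dots,F_{k-1})}\big\lfloor\ip{\mu}{F_{k-1}}+\est_\mu\big\rfloor_M\Big\}.
\]
Finally, let $\widetilde V(z)=f_L(\mathrm{root})$.

\subsection{Correctness}

\begin{lemma}\label{lem:correct}
For every $z$, we have $\val(z)-\eps\le\widetilde V(z)\le\val(z)$.
\end{lemma}

\begin{proof}
For the upper bound we show $f_k(v)\le V(v)$, by induction from the leaves and on $k$. By \eqref{eq:est}, the term of a candidate $\mu$ is at most $\ip{\mu}{F_k}\le\sum_\ell\mu(\ell)V(v\ell)$. This is at most $V(v)$ because $\mu\in\mathcal P$.

For the lower bound, choose in each window a pure strategy $\sigma_v$ that is optimal for the true values $V(v\ell)$. Apply Lemma~\ref{lem:cand} to $\sigma_v$ and the chain at $v$, and call the resulting hazards $h_{v,k}$. By Item~1 of that lemma and \eqref{eq:est}, for $k\in[L]$,
\[
f_k(v)\ge\ip{\sigma_v}{F_{k-1}}+(1-3\gamma)\ip{\sigma_v}{e^{-h_{v,k}}\Delta_k}-\frac2M .
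\]
With $s(\ell)=(1-3\gamma)e^{-h_{v,k}(\ell)}$, this reads
\begin{equation}\label{eq:step}
f_k(v)\ge\E_{\ell\sim\sigma_v}\Big[s(\ell)f_k(v\ell)+(1-s(\ell))f_{k-1}(v\ell)\Big]-\frac2M .
\end{equation}

Now play the game optimally. Let $v_0$ be the root, and let $v_t=v_{t-1}\ell_t$ with $\ell_t\sim\sigma_{v_{t-1}}$. Then $\E[z_{v_m}]=\val(z)$. Give the cell $(t,k)$ the type of stage $k$ at $v_{t-1}$, and the hazard $h_{v_{t-1},k}(\ell_t)$. Items~2 and~3 of Lemma~\ref{lem:cand} are exactly the assumptions \eqref{eq:haz}.

Run the walker of Section~\ref{sec:walk}. Given $\ell_t$, a walker at stage $k\ge1$ stays there with probability $s(\ell_t)$. So \eqref{eq:step} gives
\[
\E[f_{k_{t-1}}(v_{t-1})]\ge\E[f_{k_t}(v_t)]-2/M .
\]
Outcomes with $k_{t-1}\le0$ contribute zero to both expectations. Summing over $t$ and using Lemma~\ref{lem:walk},
\[
\widetilde V(z)\ge\E[f_{k_m}(v_m)]-\frac{2m}M
\ge\E[z_{v_m}]-\Pr[k_m\le0]-\frac\eps2\ge\val(z)-\eps .\qedhere
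\]
\end{proof}

\subsection{The Degree}

Encode each estimate $f_k(v)$ by the $\beta=\lceil\log(M+1)\rceil$ bits of $Mf_k(v)$. Let $d(j,k)$ be the largest probabilistic degree, as a function of $z$, of a bit of $f_k(v)$ for a node $v$ that is $j$ windows above the leaves. Put $\Gamma=2^{w+1}\beta$.

\begin{lemma}\label{lem:degree}
There is a constant $c$ such that $d(j,k)\le(\log b)^{cj}\,\Gamma^k$ for all $j\le m$ and $k\in[L]$.
\end{lemma}

\begin{proof}
We have $d(0,k)\le1$. For $j\ge1$, the estimate $f_k(v)$ is a function of the \emph{old} bits, which encode $F_1,\dots,F_{k-1}$, and the \emph{new} bits, which encode $F_k$.

Fix an assignment $a$ to the old bits that encodes a chain. This fixes $f_{k-1}(v)$, the candidates $\mu$, the vectors $\widetilde\mu$ and the numbers $\ip{\mu}{F_{k-1}}$. Each bit of $f_k(v)$ is then computed from the new bits by a circuit of constant depth and size $2^{\polylog(b)}$, for the following reasons.
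\begin{itemize}
\item Each condition \eqref{eq:triples} depends on only $\beta=O(\log b)$ new bits.
\item The counting circuit has $\poly(b)$ inputs, and $1/\gamma\le\polylog(b)$.
\item The rounded term of a candidate depends only on the $O(\log b)$ output bits of that circuit.
\item The maximum of the $2^{\polylog(b)}$ terms is found with one OR gate for each of the $M$ possible thresholds.
\end{itemize}
By Lemma~\ref{lem:rs}, this circuit has a probabilistic polynomial $q_a$ with error $1/6$ and degree $P=\polylog(b)$. Consider
\[
\sum_a[\text{old bits}=a]\cdot q_a(\text{new bits}),
\]
where each indicator is a product with one linear factor per old bit. On the correct bits, only one summand can be nonzero, so the error is at most $1/6$.

There are at most $2^w\beta L\le b^3$ old and new bits. Substitute for each an independent probabilistic polynomial in $z$ with error $1/(6b^3)$. The total error is at most $1/3$, and we obtain
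\[
d(j,k)\le O(\log b)\cdot\Big(P\cdot d(j-1,k)+2^w\beta\sum_{1\le i<k}d(j-1,i)\Big).
\]
Since $2^w\beta\sum_{1\le i<k}\Gamma^i\le\Gamma^k$, the lemma follows by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:correct} gives the approximation. The predicate $[\widetilde V\ge\theta]$ is a function of the $\beta$ bits of $f_L(\mathrm{root})$. By Lemma~\ref{lem:degree}, its probabilistic degree is at most $d_0=\polylog(b)\cdot(\log b)^{cm}\Gamma^L$, and
\[
\log d_0=O(m\log\log b)+O(Lw)=O(\gamma b)=O(b/\lambda(b)).
\]

It remains to bound the sampling time. Each candidate is specified by a rational polytope in dimension $2^w\le b$, and $\ip{\mu}{F_{k-1}}$ is part of its description. To find $\widetilde\mu$, try all convex combinations of at most $2^w$ vertices with coefficients on a grid of spacing $1/\poly(b)$, and keep one of nearly largest entropy. By \eqref{eq:pyth} and Pinsker's inequality, it is within any prescribed distance $1/\poly(b)$ of $\mu$. This takes time $2^{\poly(b)}$.

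The recursion in Lemma~\ref{lem:degree} performs $2^{\poly(b)}$ operations on multilinear polynomials, each with at most $(2^b+1)^{d_0}$ monomials. So the total time is at most $2^d$ for some $d=\poly(b)\cdot d_0=2^{O(b/\lambda(b))}$.
\end{proof}

\section{Low Degree Implies Communication Lower Bounds}\label{sec:lb}

Suppose that $f$ has a protocol of cost $b$. Apply Lemma~\ref{lem:game}, and then Theorem~\ref{thm:main} with $\eps=1/10$ and $\theta=1/2$. We get a random polynomial $q$ of degree $2^{O(b/\lambda(b))}$ such that
\begin{equation}\label{eq:prot}
\Pr\big[q(u(x)\wedge v(y))\ne f(x,y)\big]\le1/3\qquad\text{for all }x,y.
\end{equation}
Both lower bounds below establish $b/\lambda(b)=\Omega(\log n)$. This implies $b=\Omega(\log n)$, and therefore $b=\Omega(\log n\cdot\lambda(\log n))=\Omega(B(n))$.

\begin{reminder}{Theorem~\ref{thm:rigid}}
Every rigid family has $\IP$ communication complexity $\Omega(B(n))$.
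\end{reminder}

\begin{proof}
Let $p,\alpha,\delta$ witness rigidity. Reduce the error in \eqref{eq:prot} to $\delta/2$, which multiplies the degree by a constant. By averaging, some fixed $q$ of degree $d=2^{O(b/\lambda(b))}$ errs on at most $\delta N^2/2$ entries. Each monomial of $q$, evaluated at $u(x)\wedge v(y)$, is a function of $x$ times a function of $y$. So the matrix computed by $q$ has rank at most $(2^b+1)^d$. Rigidity gives $(b+1)d\ge n^\alpha$, and hence $b/\lambda(b)=\Omega(\log n)$.
\end{proof}

\begin{reminder}{Theorem~\ref{thm:maj}}
For every fixed prime $p$, a protocol for Majority that is low-degree over $\F_p$ has cost $\Omega(B(n))$.
\end{reminder}

\begin{proof}
Each coordinate of $u(x)\wedge v(y)$ has degree at most $n^{1/4}$. Substituting into \eqref{eq:prot} gives a probabilistic polynomial for Majority of degree $n^{1/4}\cdot2^{O(b/\lambda(b))}$. By Lemma~\ref{lem:rs} this is $\Omega(\sqrt n)$, so $b/\lambda(b)=\Omega(\log n)$.
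\end{proof}

The two corollaries use the following theorem.

\begin{theorem}[\cite{AC19}]\label{thm:ac}
There are a constant $\delta>0$ and a $\mathsf{P}^{\NP}$ machine with the following property. For infinitely many $N$, it maps $1^N$ to an $N\times N$ matrix $R_N$ over $\F_2$ that differs in at least $\delta N^2$ entries from every matrix of rank at most $2^{(\log N)^{1/5}}$.
\end{theorem}

\begin{proof}[Proof of Corollaries~\ref{cor:enp} and~\ref{cor:question}]
These matrices form a rigid family, so Corollary~\ref{cor:enp} follows from Theorem~\ref{thm:rigid}.

Now suppose that all of $\NL$ has protocols of cost $O(\log n)$. Since $B(n)=\omega(\log n)$, Theorem~\ref{thm:rigid} shows that no family in $\NL$ is rigid. Appending the advice to Alice's input gives protocols of cost $O(\log n)$ for $\NL/\mathrm{poly}$ as well. The function $(N,i,j)\mapsto R_N(i,j)$, with arguments in binary, is in $\ENP$. If it were in $\NL/\mathrm{poly}$, fixing $N$ would contradict Corollary~\ref{cor:enp}.
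\end{proof}

\section{Low Degree Implies Faster Approximation}\label{sec:alg}

We use Coppersmith's theorem~\cite{Cop82} (see also~\cite{Wil14}): an $r\times r^{0.17}$ matrix and an $r^{0.17}\times r$ matrix over $\F_2$ can be multiplied in time $r^2\polylog(r)$.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Apply Theorem~\ref{thm:main} with $p=2$ and $b=\log D$, so that $d=D^{o(1)}$. It suffices to find the largest and smallest values of $\widetilde V(u\wedge v)$ over all input pairs. For each multiple $\theta$ of $1/M$ we test whether some pair has $\widetilde V\ge\theta$. The test for $\widetilde V<\theta$ is the same, with the polynomial negated.

Let $g=\lfloor N^{c/d}\rfloor$ for a small constant $c>0$. If $g<2$, exhaustive search already meets the time bound. Otherwise, take the majority of $O(\log g)$ samples to get a polynomial $q$ for the predicate with error $1/(100g^2)$. Expanding it takes time $2^{O(d\log g)}\le N^{0.1}$, so it has at most $N^{0.1}$ monomials.

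Split each input set into groups of at most $g$ tensors. Give every input tensor $u$ an independent random bit $r_u$. For each pair of groups $(G,G')$, one from each set, consider
\[
\sum_{u\in G}\sum_{v\in G'}r_ur_v\,q(u\wedge v)\ \in\F_2 .
\]
If no pair in $G\times G'$ satisfies the predicate, this sum is nonzero with probability at most $0.01$. If some pair does, then with probability at least $0.99$ it is a nonzero bilinear form in the random bits. It is then nonzero with overall probability at least $0.99/4$.

Every monomial splits into a function of $u$ and a function of $v$. So all these sums are the entries of a product of an $\lceil N/g\rceil\times N^{0.1}$ matrix and an $N^{0.1}\times\lceil N/g\rceil$ matrix. Building and multiplying the matrices takes time $N^{1.1}\poly(D)+(N/g)^2\polylog(N)$. With $O(\log N)$ independent repetitions we classify all pairs of groups correctly with high probability. The total time is $N^{2-\Omega(1/d)}\poly(D,\log N)$.
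\end{proof}

\end{document}
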